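\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mtheorem}{Theorem}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{cor}[lema]{Corollary}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Oea}{\mathcal O_{\alpha,\beta}(GL_n)}
\newcommand{\D}{\mathcal D}
\newcommand{\Sa}{\mathcal S}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\rightharpoonup}
\newcommand{\ra}{\leftharpoonup}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\bl}{\mathsf b}
\newcommand{\rn}{\mathsf c}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\res}{\operatorname{res}}
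\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Quantum subgroups of $GL_{\alpha,\beta}(n)$ and their isomorphisms]
{Quantum subgroups of $GL_{\alpha,\beta}(n)$ over any field, and their isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Hopf algebra quotients of $\Oea$ over an arbitrary field and for all nonzero $\alpha,\beta$. We then decide when two quotients are isomorphic as abstract Hopf algebras, over an algebraically closed field of any characteristic, provided that $\alpha^{-1}\beta$ is not a root of unity or has order $\ell\geq 3$ with $\alpha^\ell=1$. This answers a question of Garc\'ia.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Takeuchi's Hopf algebras $\Oea$ \cite{T1} form a family of deformations of $\Oc(GL_n)$ that contains the standard one ($\alpha\beta=1$) and that of Dipper and Donkin \cite{DD} ($\alpha=1$). Their Hopf algebra quotients are the function algebras of the quantum subgroups of $GL_{\alpha,\beta}(n)$. Throughout, $q=\alpha^{-1}\beta$, and $\ell\in\{1,2,\dots,\infty\}$ is the order of $q$.

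The study of quantum subgroups goes back to Podle\'s \cite{P}. At roots of unity of odd order, M\"uller \cite{Mu} found the finite ones in type $A$. Andruskiewitsch and Garc\'ia \cite{AG} treated all quotients for simple groups, and Garc\'ia and Guti\'errez \cite{GG} their multiparameter versions. Even orders are studied for $SL_2$ by Garc\'ia and Vallejos \cite{GV}, and certain twists of classical groups in \cite{BN,BY,BNY}.

The starting point of this paper is Garc\'ia's work \cite{G} on $\Oea$ over an algebraically closed field of characteristic zero. Its main theorem describes the finite-dimensional quotients when $\ell=\infty$, and all quotients when $\ell\geq3$ is odd and $\alpha^\ell=\beta^\ell=1$, assuming $1\notin\{\alpha,\beta,\alpha\beta\}$. That paper closes by asking when two quotients are isomorphic as Hopf algebras. For simple groups, the case in which all simple roots and their negatives occur is treated in \cite{AG2}.

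We improve Garc\'ia's theorem in two ways. First, we remove every hypothesis on the field, the parameters and the dimension. Second, we solve the isomorphism problem in a range of parameters containing his.

Some notation is needed. Let $T\subseteq GL_n$ be the diagonal torus and $\La=\bigoplus\ZZ\epsilon_a$ its character group, with the standard inner product $\langle\,,\rangle$. Let $T_\alpha$ be the group of diagonal matrices whose entries are powers of $\alpha$. Put $\Sigma=\{\pm1,\dots,\pm(n-1)\}$, and call $s,t\in\Sigma$ \emph{adjacent} if $|s-t|=1$. For $0<i<n$ set $\chi_{\pm i}=\pm(\epsilon_i-\epsilon_{i+1})$ and
$$g_i=\diag(1,\dots,\alpha,\beta,\dots,1),\qquad g_{-i}=\diag(1,\dots,\beta^{-1},\alpha^{-1},\dots,1),$$
with the displayed entries in positions $i,i+1$.

The \emph{steps} of a pair $(a,b)$ are $a,\dots,b-1$ if $a\leq b$, and $-b,\dots,-(a-1)$ if $a>b$. For $I\subseteq\Sigma$, let $\Phi_I$ be the set of pairs all of whose steps lie in $I$, and let $L_I\subseteq GL_n$ be the group of matrices supported in $\Phi_I$. The \emph{blocks} of $I$ are the maximal intervals $\bl$ with $\bl\times\bl\subseteq\Phi_I$. For $2\leq\ell<\infty$ put
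$$G_I=\{(\gamma,(d_\bl))\in L_I\times\textstyle\prod_\bl\mathbb G_m : d_\bl^{\,\ell}=\det\gamma_\bl\},\qquad \bar t=(t^\ell,(\det t_\bl))\quad(t\in T).$$
For $\ell=\infty$ put $G_I=\prod_\bl\mathbb G_m$ and $\bar t=(\det t_\bl)$. If $R$ is a union of blocks, $d_R$ is the product of the corresponding $d_\bl$.

If $\ell=2$, a \emph{link} of $I$ is a pair $\{i,-j\}\subseteq I$, with $i,j>0$, such that $g_i=g_{-j}$ and no element of $I$ is adjacent to $i$ or to $-j$. If $\ell\neq2$ there are no links. Comparing entries, one sees that links occur only in the cases
\begin{equation}\label{eq:cases}
\alpha^2=-1,\ \beta=-\alpha,\ j=i;\qquad (\alpha,\beta)=\pm(1,-1),\ j=i\pm1 .
\end{equation}

\begin{definition}\label{def:datum}
Let $\alpha\neq\beta$. A \emph{subgroup datum} is a triple $\D=(I,\Ga,\kappa)$ where
\begin{itemize}
\item $I$ is a subset of $\Sigma$.
\item $\Ga$ is a closed subgroup scheme of $G_I$ that contains $\bar g_s$ for all $s\in I$ and is normalized by $\overline{T}_\alpha=\{\bar t:t\in T_\alpha\}$.
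\item $\kappa$ is a function from a possibly empty set of links of $I$ to $\kk^\times$. For each link $\{i,-j\}$ in its domain, $\Ga$ satisfies the equations
\begin{equation}\label{eq:link}
\gamma_{i,i+1}=\gamma_{j+1,j}=0,\qquad d_{\{i,i+1\}}\,\gamma_{j+1,j+1}=d_{\{j,j+1\}}\,\gamma_{ii}.
\end{equation}
\end{itemize}
\end{definition}

\begin{mtheorem}\label{thm:main}
Let $\kk$ be any field and $\alpha,\beta\in\kk^\times$.
\begin{enumerate}
\item[$(a)$] If $\alpha\neq\beta$, the construction $\D\mapsto A_\D$ of Thm.~\ref{thm:constr} is a bijection from the subgroup data to the Hopf algebra quotients of $\Oea$.
\item[$(b)$] If $\alpha=\beta$, the quotients are in bijection with the triples of Def.~\ref{def:triple}.
\end{enumerate}
\end{mtheorem}

For the second theorem, let $\La_0\subseteq\La$ be the lattice of weights that are constant on blocks. The characters of $G_I$ are the $d^\nu=\prod d_\bl^{\nu_\bl}$, $\nu\in\La_0$. Call $\D$ \emph{saturated} if every character of $\Ga$ is the restriction of some $d^\nu$. This can be arranged by enlarging $n$, without changing the Hopf algebra (Lemma \ref{lem:sat}). Put
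$$N=\{\nu\in\La_0: d^\nu|_\Ga=1\},\qquad \widetilde\Ga=\bigcap_{\nu\in N}\ker d^\nu\subseteq G_I,\qquad T_N=\bigcap_{\nu\in N}\ker\nu\subseteq T .$$
For $s\in I$, let $\mathsf U_s\subseteq\widetilde\Ga$ be the root subgroup of $\chi_s$ in $L_I$, embedded with all $d_\bl=1$. It is trivial by convention if $\ell=\infty$.

\begin{mtheorem}\label{thm:iso}
Let $\kk$ be algebraically closed and $\ell\geq3$. Let $\D$ and $\D'$ be saturated data for $\Oc_{\alpha,q\alpha}(GL_n)$ and $\Oc_{\alpha',q\alpha'}(GL_{n'})$. If $\ell<\infty$, assume that $\alpha^\ell=\alpha'^{\,\ell}=1$. Then $A_\D\simeq A_{\D'}$ as Hopf algebras if and only if there exist
\begin{enumerate}
\item[$(i)$] a bijection $\tau:I\to I'$ such that $\tau$ and $\tau^{-1}$ preserve signs, adjacent pairs and opposite pairs;
\item[$(ii)$] an isomorphism $f:\La/N\to\La'/N'$ such that, for all $\mu$ and all $s\in I$,
$$f(\chi_s)=\chi_{\tau s},\qquad f(\mu)(g'_{\tau s})=\mu(g_s),\qquad \langle f(\mu),\chi_{\tau s}\rangle=\langle\mu,\chi_s\rangle\ \text{ if }-s\in I;$$
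\item[$(iii)$] an isomorphism of group schemes $F:\widetilde\Ga'\to\widetilde\Ga$ such that $F(\bar t\,)=\overline{{}^tf(t)}$ on $T_{N'}$, $F(\mathsf U_{\tau s})=\mathsf U_s$ for $s\in I$, and $F(\Ga')=\Ga$.
\end{enumerate}
\end{mtheorem}

The proof also gives the form of every isomorphism, see \eqref{eq:form}. We do not solve the isomorphism problem for $\ell\leq2$, nor for finite $\ell$ with $\alpha^\ell\neq1$.

The use of a Frobenius subalgebra and of a set of simple roots comes from \cite{Mu,AG,G}. In our generality that subalgebra need not be normal, and its quotients need not be reduced, so the central extensions of those papers are not available. Instead we recover skew derivations of a quotient from its prime ideals. This uses extremal quantum minors and the adjoint action, as in the theory of primitive ideals \cite{HL}. The nilpotent part is then controlled by the filtration along the torus. Thm.~\ref{thm:iso} rests on an argument in the style of Clifford theory.

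Sections \ref{sec:prelim} and \ref{sec:GL} collect general lemmata and the properties of $\Oea$ that we need. The two parts of Thm.~\ref{thm:main} are proved in Sections \ref{sec:neq} and \ref{sec:eq}, and Thm.~\ref{thm:iso} in Section \ref{sec:iso}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We follow \cite{Mo} for Hopf algebras. The antipode is $\Sa$, and $B^+=B\cap\ker\eps$. Quotients are identified when they have the same kernel. We write $x\doteq y$ if $x\in\kk^\times y$, and $(m)_q=1+q+\dots+q^{m-1}$. A matrix $(w_{ab})$ over a Hopf algebra $A$ is \emph{multiplicative} if $\Delta w_{ab}=\sum_c w_{ac}\ot w_{cb}$ and $\eps(w_{ab})=\delta_{ab}$.

For $f\in A^*$ put $f\la x=x_{(1)}f(x_{(2)})$ and $x\ra f=f(x_{(1)})x_{(2)}$. If $f$ kills a coideal, both operators preserve it. \emph{Conjugation} by a character $t$ is the map $x\mapsto t^{-1}\la x\ra t$. For a character $g$, a \emph{$g$-derivation} is a functional $E$ with $E(xy)=E(x)\eps(y)+g(x)E(y)$. It satisfies
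$$E\la(xy)=(E\la x)y+(g\la x)(E\la y),$$
and likewise for $\ra$.

A Hopf algebra map $A\to\kk\La$ makes $A$ a $\La$-bigraded algebra. For a normalized $2$-cocycle $p$ on $\La$, the \emph{twist} $A^p$ has the same coalgebra structure. On elements of bidegrees $(\mu,\nu)$ and $(\mu',\nu')$, its product is the old one times $p(\mu,\mu')p(\nu,\nu')^{-1}$. Its antipode is the old one times $p(\mu,-\mu)p(\nu,-\nu)^{-1}$. See \cite{AST}.

\subsection{Hopf ideals and Hopf subalgebras}

\begin{lema}\label{lem:conormal}
Let $P$ be a Hopf ideal of $A$. A left coinvariant element of the $A/P$-Hopf bimodule $P/P^2$ that lies in $A^+(P/P^2)$ is zero. If $P$ is nilpotent and $P=A^+P$, then $P=0$.
\end{lema}

\begin{proof}
By the fundamental theorem of Hopf modules, $P/P^2$ is the free left $A/P$-module on its space of left coinvariants. This gives the first claim, and shows that $P=A^+P$ implies $P=P^2$.
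\end{proof}

The next lemma is a form of Takeuchi's descent argument \cite{T3}.

\begin{lema}\label{lem:descent}
Let $A$ have bijective antipode, and let $B$ be a Hopf subalgebra such that $A/B$ is a projective right $B$-module.
\begin{enumerate}
\item[$(a)$] $AJ_0\cap B=J_0$ for every left ideal $J_0$ of $B$.
\item[$(b)$] Every Hopf ideal $J\subseteq AB^+$ equals $A(J\cap B)$.
\item[$(c)$] Every left coideal $C\ni1$ with $C^+\subseteq AB^+$ lies in $B$.
\end{enumerate}
\end{lema}

\begin{proof}
The right $B$-module $A$ is flat and has a projection onto $B$. This gives $(a)$. For a left $A$-module $V$, the map
$$A\ot_BV\to V\ot A/AB^+,\qquad x\ot v\mapsto x_{(1)}v\ot\overline{x_{(2)}},$$
has inverse $v\ot\bar x\mapsto x_{(2)}\ot\Sa^{-1}(x_{(1)})v$.

For $(b)$, take $V=A/J$. Each $x\in J$ satisfies $x\ot1=0$ in $A\ot_BA/J$. By flatness this already holds in $A\ot_BB/(J\cap B)=A/A(J\cap B)$. For $(c)$, take $V=A$. Each $x\in C$ satisfies $x\ot1=1\ot x$, and we apply the projection to the first factor.
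\end{proof}

\section{The quantum group $GL_{\alpha,\beta}(n)$}\label{sec:GL}

\subsection{Definition and known properties}
The bialgebra $\Oc_{\alpha,\beta}(M_n)$ is generated by a multiplicative matrix $(x_{ab})$. For $i<j$, $k<l$ and any $a$, the relations are
\begin{equation}\label{eq:rel}
\begin{aligned}
x_{al}x_{ak}&=\alpha^{-1}x_{ak}x_{al}, & x_{jk}x_{il}&=\alpha\beta\, x_{il}x_{jk},\\
x_{ja}x_{ia}&=\beta\, x_{ia}x_{ja}, & x_{jl}x_{ik}-x_{ik}x_{jl}&=(\beta-\alpha)x_{il}x_{jk}.
\end{aligned}
\end{equation}
Inverting the quantum determinant $D$, which is normal, gives $\Oc=\Oea$. The points of $T$ are characters of $\Oc$, and $x_{ab}$ has bidegree $(\epsilon_a,\epsilon_b)$. Put $x_i=x_{i,i+1}$ and $x_{-i}=x_{i+1,i}$. We use the following standard facts, valid over any field.

\smallbreak
(F1) \cite{T1,AST} Order the generators column by column, and each column from top to bottom. The ordered monomials $x^M$, $M=(m_{ab})$, form a basis of $\Oc_{\alpha,\beta}(M_n)$. The quantum minors $D_{R,R'}$ of a given size form a multiplicative matrix and satisfy the Laplace expansions. Up to a nonzero scalar, $D\,\Sa(x_{ab})$ is the minor omitting row $b$ and column $a$. Also $\Sa^2(x_{ab})=q^{b-a}x_{ab}$. In particular $\Sa(J)=J$ for every Hopf ideal $J$.

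\smallbreak
(F2) \cite{AST,DPW} We have $\Oc=\Oc_{1,q}(GL_n)^p$, where $p$ is the bicharacter with $p(\epsilon_a,\epsilon_b)=\alpha$ for $a>b$ and $1$ otherwise. We put $\omega(\mu,\nu)=p(\mu,\nu)p(\nu,\mu)^{-1}$. The \emph{flip} $x_{ab}\mapsto x_{n+1-a,n+1-b}$ is an isomorphism onto $\Oc_{\alpha^{-1},\beta^{-1}}(GL_n)$. It exchanges positive and negative steps.

\smallbreak
(F3) \cite{DD,DPW} If $2\leq\ell<\infty$, the elements $x_{ab}^\ell$ of $\Oc_{1,q}(GL_n)$ are central and form a multiplicative matrix with determinant $D^\ell$.

\smallbreak
(F4) \cite{T1} If $q\neq1$, then for each $s\in\Sigma$ there is a $g_s$-derivation $E_s$ that takes the value $1$ on $x_s$ and $0$ on the other generators. We have $tE_st^{-1}=\chi_s(t)E_s$ for $t\in T$, and $E_{\pm i}\circ\Sa^2=q^{\pm1}E_{\pm i}$. Moreover
\begin{equation}\label{eq:comm}
[E_i,E_{-j}\,g_{-j}^{-1}]=\delta_{ij}\,\frac{q}{1-q}\,(g_i-g_{-i}^{-1}).
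\end{equation}
This is the pairing with $U_{\alpha,\beta}(\mathfrak{gl}_n)$. In the notation of \cite{G}, $g_i=w_i$, $g_{-i}=w_i'^{\,-1}$, $E_i=e_i$ and $E_{-i}g_{-i}^{-1}=\beta f_i$. Directly from the definitions, for $s\neq u$,
\begin{equation}\label{eq:adj}
\chi_s(g_u)\chi_u(g_s)=q^{\pm1}\ \text{ if $s,u$ are adjacent, and $=1$ otherwise.}
\end{equation}

(F5) \cite{Ha} The algebra $\Oc$ is coquasitriangular. That is, it has a bilinear form $r$ with $r(xy,z)=r(x,z_{(1)})r(y,z_{(2)})$, $r(x,yz)=r(x_{(1)},z)r(x_{(2)},y)$ and
$$r(x_{(1)},y_{(1)})\,x_{(2)}y_{(2)}=y_{(1)}x_{(1)}\,r(x_{(2)},y_{(2)}).$$
On generators, $r(x_{aa},x_{bb})$ is $\alpha$, $1$, $\beta^{-1}$ for $a<b$, $a=b$, $a>b$ respectively. Also $r(x_{ab},x_{ba})=1-q^{-1}$ for $a<b$, and all other values are $0$.

\smallbreak
From here to the end of Section \ref{sec:neq} we assume that $q\neq1$.

\subsection{A commutation rule for minors}\label{subsec:minors}
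Fix $1\leq i\leq n$ and let $R_0=\{1,\dots,i\}$. For an $i$-element set $R$ write $D_R=D_{R_0,R}$. By (F5), the functionals $\rho_{R'R}=r(-,D_{R',R})$ define an $\Oc$-module $W$ with basis $(v_R)$ and action $xv_R=\sum_{R'}\rho_{R'R}(x)v_{R'}$.

The values of $r$ show that $x_{ab}$ acts by zero if $a>b$, and diagonally if $a=b$. If $a<b$, it sends $v_R$ to a multiple of $v_{R\setminus\{a\}\cup\{b\}}$ when $a\in R$ and $b\notin R$, and to zero otherwise. This multiple is nonzero if $b=a+1$, because $r(x_a,-)$ is a skew derivation which among the generators is nonzero exactly on $x_{-a}$.

Thus $\rho$ is triangular, the $\rho_{RR}$ are points of $T$, and $\rho_{R_0R}=0$ for $R\neq R_0$. Taking $y=D_R$ in (F5) gives
\begin{equation}\label{eq:minors}
(x\ra\rho_{R_0R_0})\,D_R=\sum_{R'}D_{R'}\,(\rho_{R'R}\la x)\qquad(x\in\Oc).
\end{equation}

\subsection{Block quantum subgroups}
Let $P_s$ be the ideal generated by the $x_{ab}$ such that $s$ is a step of $(a,b)$. It is a coideal. If $a\leq i<b$, expansion along the first $i$ rows puts $\Sa(x_{ab})$ in the ideal generated by the $D_R$ with $R\neq R_0$, and these minors lie in $P_i$. Hence $P_i$ is a Hopf ideal, and it is generated by these minors. By the flip, $P_{-i}$ is a Hopf ideal too. Put
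$$\n=\sum_{s\in\Sigma}P_s,\qquad \Oc_I=\Oc\Big/\sum_{s\notin I}P_s .$$
Then $\Oc/\n=\kk\La$. The image of $\n$ in a quotient $A$ will always be called $\m$.

Give $x_{ab}$ as \emph{multidegree} the formal sum of its steps, and as \emph{height} $|a-b|$. Three of the relations \eqref{eq:rel} are homogeneous. In the last one, the multidegree of $x_{il}x_{jk}$ is at least that of $x_{ik}x_{jl}$ in each component, and the height is strictly greater if $i=k$ or $j=l$. So rewriting a word in ordered monomials never lowers its multidegree. Also, each $x_{aa}$ commutes with each generator up to a nonzero scalar and terms of greater height.

\begin{lema}\label{lem:filt}
\begin{enumerate}
\item[$(a)$] The ideal $P_s$ is generated by $x_s$ and $\n P_s+P_s\n$. The ideal $\n^d$ is spanned by the $x^MD^{-k}$ with $x^M$ of height at least $d$.
\item[$(b)$] The $x^M$ with $M$ supported in $\Phi_I$ are linearly independent in $\Oc_I$, and $\bigcap_d\n^d\Oc_I=0$.
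\item[$(c)$] Every quotient $A$ is noetherian, and each left ideal $P\subseteq\bigcap_d\m^d$ satisfies $P=\m P$.
\end{enumerate}
\end{lema}

\begin{proof}
$(a)$ If $c$ lies strictly between $a$ and $b$, then $x_{ab}x_{cc}\doteq[x_{cb},x_{ac}]$. Moreover $x_{cc}$ is invertible modulo every power of $\n$. This gives the first claim. By induction it also gives $x_{ab}\in\n^{|a-b|}$, whence the second.

$(b)$ Since rewriting does not lower multidegrees, these monomials form a basis of the quotient of $\Oc_{\alpha,\beta}(M_n)$ by the remaining generators. Now $D$ is $x_{11}\cdots x_{nn}$ plus terms of positive height. So multiplication by $D$ preserves the least height occurring in an element of this quotient. Both claims follow.

$(c)$ By $(a)$, the Rees ring $\mathcal R=\bigoplus_{d\in\ZZ}\m^d\mathsf t^d$ is generated by $\mathsf t^{-1}$, the $x_{ab}\mathsf t^{|a-b|}$ and the inverse of the normal element $D$. Before inverting $D$, filter this ring by giving degree $0$ to $\mathsf t^{-1}$ and degree $a\cdot b$ to $x_{ab}\mathsf t^{|a-b|}$. Since $il+jk<ik+jl$ in \eqref{eq:rel}, the associated graded ring is a quotient of a quantum affine space. Hence $\mathcal R$ is noetherian, and so is its quotient $A$. The left ideal $P[\mathsf t^{\pm1}]$ of $\mathcal R$ is generated in degrees at most some $e$. Its component of degree $e+1$ gives $P\subseteq\m P$.
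\end{proof}

In $\Oc_I$ the submatrix on each block is multiplicative, and entries of different blocks commute. So the principal minors $D_\bl$ are commuting group-like elements with product $D$. Write $D^\nu=\prod D_\bl^{\nu_\bl}$ for $\nu\in\La_0$. For $(a,c)\in\Phi_I$, let $g_{ac}$ be the product of the $g_s$ over the steps of $(a,c)$. Then
\begin{equation}\label{eq:det}
D^\nu x_{ac}=\nu(g_{ac})\,x_{ac}D^\nu .
\end{equation}
Indeed, if $i\notin I$ (in particular if $i=n$), then \eqref{eq:minors} shows that $x\mapsto D_{R_0}xD_{R_0}^{-1}$ is conjugation by a point of $T$. If $-i\notin I$, the flip gives the same for the principal minor on $\{i+1,\dots,n\}$. Hence it holds for every $D^\nu$. The scalar on $x_s$ is found by applying $E_s$ to $D^\nu x_s$ and to $x_sD^\nu$.

A \emph{run} of $I$ is a maximal set $\rn$ of consecutive integers in $I$. Put $[\rn]=\bigcup_{s\in\rn}\{|s|,|s|+1\}$, which is a union of blocks. The submatrix $X_\rn=(x_{ab})_{a,b\in[\rn]}$ is multiplicative in $\Oc_I$.

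\section{Quantum subgroups of $GL_{\alpha,\beta}(n)$, $\alpha\neq\beta$}\label{sec:neq}

When $\ell=\infty$ we omit all $\ell$-th powers and read $\ell\mu=0$ for $\mu\in\La$. Put
$$\La_I=\La_0+\ell\La=\{\mu\in\La:\mu(g_sg_{-s})=1\text{ whenever }\pm s\in I\}.$$

\subsection{Construction of the quotients}

\subsubsection{First step}
Let $B_I$ be the subalgebra of $\Oc_I$ generated by the $D_\bl^{\pm1}$ and the $x_{ab}^\ell$. It is fixed pointwise by $\Sa^2$, so it is killed by the $E_s$. Its bidegrees $(\mu,\nu)$ satisfy $\mu-\nu\in Q:=\sum_{s\in I}\ZZ\ell\chi_s$. We bigrade $\Oc(G_I)$ by means of $t\mapsto\bar t$.

\begin{lema}\label{lem:B}
The algebra $B_I$ is a Hopf subalgebra isomorphic to $\Oc(G_I)^p$, and $\Oc_I/B_I$ is a projective right $B_I$-module. For $b\in B_I$ of bidegree $(\mu,\nu)$ and $(a,c)\in\Phi_I$,
\begin{equation}\label{eq:C}
b\,x_{ac}=\omega(\mu-\nu,\epsilon_a)\,\nu(g_{ac})\,x_{ac}\,b .
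\end{equation}
\end{lema}

\begin{proof}
Suppose first that $\alpha=1$. If $\ell<\infty$, then by (F3) and Lemma \ref{lem:filt}$(b)$ the $x_{ab}^\ell$ and $D^{-\ell}$ generate a central Hopf subalgebra $C\simeq\Oc(L_I)$, over which $\Oc_I$ is finite. A noetherian Hopf algebra is faithfully flat over each central Hopf subalgebra \cite[Thm.~3.3]{Sch}. So $\Oc_I/C$ is projective over $C$. If $\ell=\infty$, put $C=\kk$.

Grade $\Oc_I$ by the left degree modulo $\ell\La$. As $\nu$ runs over representatives of $\La_0/\ell\La_0$, the $D^\nu$ are units of distinct degrees, and these degrees fill $\La_I/\ell\La$. So these units form a $C$-basis of $B_I$, which gives $B_I\simeq\Oc(G_I)$. Moreover
\begin{equation}\label{eq:free}
\Oc_I=V\ot_CB_I,
\end{equation}
where $V\supseteq C$ is the sum of the components indexed by a set of representatives of $\La/\La_I$. This gives projectivity. Formula \eqref{eq:C} follows from (F3) and \eqref{eq:det}.

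For general $\alpha$ we twist by $p$. This preserves graded projective modules. It multiplies the scalar in \eqref{eq:C} by $\omega(\mu-\nu,\epsilon_a)\omega(\nu,\epsilon_a-\epsilon_c)$. It remains to note that
\begin{equation}\label{eq:omega}
\nu(g_s)=\omega(\nu,\chi_s)\,\nu(g^0_s),
\end{equation}
where $g_s^0$ is $g_s$ for the parameters $(1,q)$.
\end{proof}

\subsubsection{Second step}
Call a Hopf ideal of $B_I$ \emph{admissible} if it is killed by all $g_s$, $s\in I$, and is stable under conjugation by $T_\alpha$.

\begin{lema}\label{lem:adm}
\begin{enumerate}
\item[$(a)$] If $J_0$ is admissible, then $\Oc_IJ_0$ is a Hopf ideal. It is killed by the $E_s$, $s\in I$, and it meets $B_I$ in $J_0$.
\item[$(b)$] If $J$ is a Hopf ideal of $\Oc_I$ killed by all $g_s$, $s\in I$, then $J\cap B_I$ is admissible.
\end{enumerate}
\end{lema}

\begin{proof}
Let $\theta_a$ be the automorphism of $B_I$ that multiplies bidegree $(\mu,\nu)$ by $\omega(\mu-\nu,\epsilon_a)$. We have $\omega(\chi_i,\epsilon_a)=\alpha^{-\delta_{a,i}-\delta_{a,i+1}}$. So the $\theta_a$ generate the group of conjugations by $T_\alpha$: both groups are given by the characters $\chi_i\mapsto\alpha^{k_i}$, $k_i\in\ZZ$, evaluated on $\mu-\nu$.

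$(a)$ The ideal $J_0$ is spanned by joint eigenvectors of the $\theta_a$ and the operators $g_s\la$. By \eqref{eq:C}, $\Oc_IJ_0=J_0\Oc_I$, so this is a Hopf ideal. It is killed by $E_s$ because $E_s$, $g_s$ and $\eps$ kill $J_0$. The last claim is Lemma \ref{lem:descent}$(a)$.

$(b)$ The Hopf ideal $J\cap B_I$ is spanned by joint eigenvectors $b$ of the operators $g_s\la$. For such $b$, \eqref{eq:C} gives $\theta_a^{-1}(b)x_{ac}\doteq x_{ac}b\in J$ for all $c$. Multiplying on the right by $\Sa(x_{ca})$ and summing over $c$, we get $\theta_a^{-1}(b)\in J$. As $\theta_a$ is diagonalizable, the claim follows.
\end{proof}

Although $B_I$ may be noncommutative, its admissible ideals are classical.

\begin{lema}\label{lem:untwist}
There is a function $u:\La\to\kk^\times$ with the following property. The coalgebra isomorphism $\Oc(G_I)\to B_I$ that multiplies bidegree $(\mu,\nu)$ by $u(\mu)u(\nu)^{-1}$ induces a bijection $\Ga\mapsto J_\Ga$ from the subgroup schemes in the second item of Def.~\ref{def:datum} to the admissible ideals. If $\ell=\infty$ or $\alpha^\ell=1$, one can take $u=1$, and the map is a Hopf algebra isomorphism.
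\end{lema}

\begin{proof}
In the last two cases the twisting factors are $1$, since $\mu\equiv\nu$ modulo $\ell\La$. In general, put
$$\Xi=\{\mu\in\La:\mu(g_s)=1\text{ for all }s\in I\},\qquad Q_0=\{\delta\in Q:\omega(\delta,\La)=1\}.$$
By \eqref{eq:omega}, $\omega(\Xi,Q)=1$ and $Q_0\subseteq\Xi$. Say that two bidegrees are in the same \emph{class} if they differ by $(m+\delta,m)$ with $m\in\Xi$ and $\delta\in Q_0$. The ideals on both sides of the claimed bijection are graded by classes. So it suffices to choose $u$ such that the twisting factors of the product and of the antipode depend only on classes.

Consider the twisted group algebra with $\mathsf e^\mu\mathsf e^{\mu'}=p(\mu,\mu')\mathsf e^{\mu+\mu'}$. We define $u$ by choosing multiples $\mathsf f^\mu=u(\mu)\mathsf e^\mu$. The group $\Xi\cap Q$ is free and its monomials commute, so we can choose $\zeta\mapsto\mathsf f^\zeta$ multiplicative on it. Choose representatives $\lambda,\eta,\xi$ for $\La/(\Xi+Q)$, $Q/(\Xi\cap Q)$ and $\Xi/(\Xi\cap Q)$, with $0$ for the trivial cosets, and set
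$$\mathsf f^{\lambda+\eta+\zeta+\xi}=\mathsf e^\lambda\mathsf e^\eta\,\mathsf f^\zeta\,\mathsf e^\xi .$$
For $m\in\Xi$, the element $(\mathsf f^\mu)^{-1}\mathsf f^{\mu+m}$ depends only on $m$ and $\mu+Q$. For $\delta\in Q_0$, the element $\mathsf f^\delta$ is central and $\mathsf f^{\mu+\delta}=\mathsf f^\delta\mathsf f^\mu$. Hence, for $\mu-\nu\in Q$, the element $w(\mu,\nu)=\mathsf f^\mu(\mathsf f^\nu)^{-1}$ satisfies $w(\mu+m+\delta,\nu+m)=\mathsf f^\delta w(\mu,\nu)$.

The new twisting factor $c$ of the product is determined by
$$c\;w(\mu+\mu',\nu+\nu')=\mathsf f^\mu\, w(\mu',\nu')(\mathsf f^\nu)^{-1}=\omega(\nu,\mu'-\nu')\,w(\mu,\nu)\,w(\mu',\nu').$$
So it depends only on the two classes. The factor of the antipode is the value of $c$ at $(\mu',\nu')=(-\mu,-\nu)$.
\end{proof}

We fix such a $u$ for each $I$, with $u=1$ in the two cases above.

\subsubsection{Third step}\label{subsub:third}
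Let $\{i,-j\}$ be a link of $I$. Then $q=-1$ and $\operatorname{char}\kk\neq2$. As $\{i\}$ and $\{-j\}$ are runs, \eqref{eq:rel} shows that $x_i$ and $x_{-j}$ commute with all generators of $\Oc_I$ up to nonzero scalars. In any quotient where they are nilpotent, $x_{ii}$ and $x_{j+1,j+1}$ are units, because the principal minors $D_{\{i,i+1\}}$ and $D_{\{j,j+1\}}$ are. In such a quotient put
$$y=x_{ii}^{-1}x_i,\quad y'=x_{j+1,j+1}^{-1}x_{-j},\quad h=x_{ii}^{-2}D_{\{i,i+1\}},\quad h'=x_{j+1,j+1}^{-2}D_{\{j,j+1\}}.$$
If $x_i^2=0$, then $x_{ii}^2$ is group-like and $\Delta(x_{ii}x_i)=x_{ii}^2\ot x_{ii}x_i+x_{ii}x_i\ot D_{\{i,i+1\}}$. Together with the flip, this shows that if $x_i^2=x_{-j}^2=0$, then $h,h'$ are group-like and
\begin{equation}\label{eq:y}
\Delta y=1\ot y+y\ot h,\qquad \Delta y'=1\ot y'+y'\ot h'.
\end{equation}
The equations \eqref{eq:link} say exactly that $x_i^2=x_{-j}^2=0$ and $h=h'$ modulo $J_\Ga$. For a link in the domain of $\kappa$ we put $z=y-\kappa(\{i,-j\})\,y'$.

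For any quotient $A=\Oc/J$, let $U(A)$ be the space of those elements of $\bigoplus_{s\in\Sigma}\kk E_s$ that kill $J$.

\begin{theorem}\label{thm:constr}
Let $\D=(I,\Ga,\kappa)$ be a subgroup datum. Let $A_\D$ be the quotient of $\Oc_I$ by $J_\Ga$ and by the elements $z$. Then $A_\D$ is a Hopf algebra containing $B=B_I/J_\Ga$, and $A_\D/B$ is a projective right $B$-module. The space $U(A_\D)$ consists of the elements of $\bigoplus_{s\in I}\kk E_s$ that vanish on all the $z$. The quotient $A_\D$ determines $\D$.
\end{theorem}

\begin{proof}
Let $\widehat A=\Oc_I/\Oc_IJ_\Ga=\Oc_I\ot_{B_I}B$. By Lemmata \ref{lem:B} and \ref{lem:adm}, it contains $B$ with projective quotient. By \eqref{eq:y} each $z$ is skew-primitive, so these elements generate a Hopf ideal. A combination of $E_i$ and $E_{-j}$ is a $g_i$-derivation, so it kills this ideal if and only if it kills the $z$ of that link. The $E_s$ outside these links kill the ideal. This describes $U(A_\D)$, which therefore determines $I$ and $\kappa$.

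Fix a link, and put $g=g_i=g_{-j}$. The Hopf ideal $\widehat Ay$ has square zero. Its space of left coinvariants is $\kk y$, and this space is stable under $y\mapsto\Sa(x_{(1)})yx_{(2)}$. Hence $yx=(\theta\la x)y$ for some character $\theta$. Applying $E_i$ gives $\theta=g^{-1}$. The same holds for $y'$, so $zx=(g^{-1}\la x)z$. Since $g\la z=-z$, we get $z^2=0$.

Now $E_i\la z=E_i(z)$ is a nonzero scalar. The right $B$-linear map
$$x\longmapsto E_i(z)^{-1}E_i\la(zx)=x-E_i(z)^{-1}z\,(E_i\la x)$$
kills $z\widehat A$, fixes $B$, and induces the identity of $\widehat A/z\widehat A$. So $\widehat A/z\widehat A$ is a direct summand of $\widehat A$ containing $B$. Distinct links are disjoint, so we may repeat the argument for each of them. Thus $B$ embeds in $A_\D$ with projective quotient. In particular $A_\D$ determines $\Ga$.
\end{proof}

\subsection{Skew derivations of a quotient}
Fix a quotient $A=\Oc/J$ and put $U=U(A)$. Let $I$ be the set of $s$ such that $E_s$ has a nonzero coefficient in some element of $U$.

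\begin{lema}\label{lem:U}
The $g_s$, $s\in I$, kill $J$. There is a set $\mathcal L$ of links of $I$ such that $U$ has the following basis: one element $E_i+cE_{-j}$, $c\neq0$, for each $\{i,-j\}\in\mathcal L$, and the $E_s$ for the remaining $s\in I$.

Let $I^\circ$ be $I$ without the negative members of these links. Then the $x_s$, $s\in I^\circ$, generate the right $A/\m$-module $\m/\m^2$.
\end{lema}

\begin{proof}
We have $\Oc/\n^2=\kk\La\oplus\n/\n^2$, where $\kk\La$ is spanned by the Laurent monomials $x^\mu$ in the $x_{aa}$. The second summand is spanned by the $y_sx^\mu$, where $y_s=x_{ab}x_{bb}^{-1}$ for $x_s=x_{ab}$. We have
$$x^\mu y_s=\mu(g_s)\,y_sx^\mu,\qquad E_t(y_sx^\mu)=\delta_{st},\qquad E_t(x^\mu)=0 .$$
The eigenvalues of $\Sa^2$ separate the two summands, so the image of $J$ splits accordingly. Hence a combination of the $E_s$ kills $J$ if and only if it induces a functional on $\m/\m^2$.

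The latter is a Hopf bimodule over the group algebra $A/\m$. It is free on its space $Y$ of right coinvariants, which is spanned by the $y_s$. Therefore $U=Y^*$, and $I$ is the set of $s$ with $y_s\neq0$ in $Y$. Conjugation by the $x^\mu$ shows that each $g_s$, $s\in I$, is a character of $A/\m$. It also shows that $Y=\bigoplus_gY_g$, with $Y_g$ spanned by the $y_s$ such that $g_s=g$.

Since $\alpha\neq\beta$, the $g_s$ of a given sign are distinct. So the only possible relations among the nonzero $y_s$ are of the form $y_i\doteq y_{-j}$ with $g_i=g_{-j}$. In that case $\Sa^2$ gives $q=q^{-1}$. The left coaction gives $x^{\chi_i}=x^{\chi_{-j}}$ in $A/\m$, so $\chi_i(g_u)=\chi_{-j}(g_u)$ for all $u\in I$. No $u$ is adjacent to both $i$ and $-j$. By \eqref{eq:adj}, no $u\in I$ is then adjacent to either. Thus $\{i,-j\}$ is a link.
\end{proof}

Index this basis of $U$ by $I^\circ$. Through $\la$, it induces skew derivations $\partial_s$ of degree $-1$ on $\gr A=\bigoplus\m^d/\m^{d+1}$. Let $Z\subseteq\gr A$ be the subalgebra generated by $A/\m$ and the $x_{ab}^\ell$, the latter taken in degree $\ell|a-b|$. The $\partial_s$ are right $Z$-linear, and $\Sa^2$ is the identity on $Z$.

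Let $M$ be an exponent matrix with zero diagonal, supported in $\Phi_{I^\circ}$. Put $\xi^M=x^Mx^{-\mu}\in\gr A$, where $\mu$ is the left degree of $x^M$. Call $M$ \emph{restricted} if moreover all its entries are less than $\ell$. The next lemma is close to the connectedness results of \cite{T2,G}.

\begin{lema}\label{lem:gr}
We have $\gr A=\sum\xi^MZ$, the sum being over restricted $M$. For each restricted $M$ of height $d$ there is a combination $\partial^M$ of words of length $d$ in the $\partial_s$ such that $\partial^M\xi^{M'}=\delta_{MM'}$ for all restricted $M'$ of height at most $d$.
\end{lema}

\begin{proof}
By Lemma \ref{lem:U}, $\gr A$ is generated by $A/\m$ and the $x_s$, $s\in I^\circ$. Rewriting a word in these preserves its multidegree in $\gr A$. The $x_{ab}^\ell$ commute with all generators up to scalars, by (F2) and (F3). This gives the first claim.

We have $E_i\la x_{ab}=\delta_{b,i+1}x_{ai}$ and $E_{-i}\la x_{ab}=\delta_{b,i}x_{a,i+1}$. So $E_t\la$ lowers the height of a word only by removing a step $t$. In particular the $E_t$ with $t\notin I^\circ$ do not contribute to $\partial_s\xi^M$. Next, $E_i\la x_{a,i+1}^m=(m)_q\,x_{ai}x_{a,i+1}^{m-1}$, and moving $x_{ai}$ to its place in an ordered monomial does not involve the last relation in \eqref{eq:rel}. Hence
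$$\partial_i\,\xi^M=\sum_{a\leq i}c_a\,(m_{a,i+1})_q\;\xi^{M_a},\qquad c_a\neq0 .$$
Here $M_a$ is obtained by moving one unit from $(a,i+1)$ to $(a,i)$, or by deleting it if $a=i$. Likewise $\partial_{-i}$ moves a unit from $(a,i)$ to $(a,i+1)$ for $a>i$, with coefficient a nonzero multiple of $(m_{ai})_q$.

So words of length $d$ send the $\xi^M$ of height $d$ to scalars. It suffices to show that no nontrivial combination of restricted $\xi^M$ of height $d$ is killed by all these words. We use induction on $d$, the case $d=0$ being clear.

Suppose that some $M$ in the combination has a nonzero entry above the diagonal. Let $i+1$ be the leftmost column in which any of them has such an entry. Then $i\in I^\circ$. The part of column $i$ of $M_a$ above the diagonal contains at most one unit, and it determines $a$. So the $M_a$ are restricted, and $(M,a)\mapsto M_a$ is injective. Thus $\partial_i$ produces a nontrivial combination of height $d-1$. If there are no entries above the diagonal, we use $\partial_{-i}$, where $i$ is the rightmost column with a nonzero entry.
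\end{proof}

\begin{cor}\label{cor:S}
Let $v\in\m^d$ be an eigenvector of $\Sa^2$ with eigenvalue different from $1$. If $U\la v\subseteq\m^d$, then $v\in\m^{d+1}$.
\end{cor}

\begin{proof}
Write the class of $v$ in $\m^d/\m^{d+1}$ as $\sum\xi^Mz_M$ with $z_M\in Z$. It is killed by all $\partial_s$. If $M\neq0$ had maximal height among those with $z_M\neq0$, then applying $\partial^M$ would give $z_M=0$. So the class lies in $Z$, where $\Sa^2$ is the identity. Hence it is zero.
\end{proof}

The following proposition is the step from local to global information.

\begin{prop}\label{prop:nil}
If $E_s\notin U$, then the image of $P_s$ in $A$ is nilpotent.
\end{prop}

\begin{proof}
By the flip we may assume that $s=i>0$. Suppose that the image is not nilpotent. Since $A$ is noetherian, $P_i$ has nonzero image in some prime quotient ring $\bar A$ of $A$. With the notation of \ref{subsec:minors}, choose $R_1$ with the largest sum of elements such that $D_{R_1}\neq0$ in $\bar A$. Then $R_1\neq R_0$.

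Put $\theta=\rho_{R_1R_1}$. By \eqref{eq:minors}, $(x\ra\rho_{R_0R_0})D_{R_1}=D_{R_1}(\theta\la x)$ in $\bar A$. So $D_{R_1}$ is normal, hence regular, and we can invert it. Put $u_R=D_{R_1}^{-1}D_R$ and $\rho'=\rho\,\theta^{-1}$. Then \eqref{eq:minors} becomes $xu_R=\sum_{R'}u_{R'}(\rho'_{R'R}\la x)$, whence
$$x_{(2)}\,u_R\,\Sa^{-1}(x_{(1)})=\sum_{R'}\rho'_{R'R}(x)\,u_{R'} .$$
The left side defines an action of $\Oc$ on $\bar A[D_{R_1}^{-1}]$. It factors through $A$, because $J$ is a Hopf ideal. So $v_R\mapsto u_R$ is a homomorphism from $(W,\rho')$ to an $A$-module. Let $K$ be its kernel.

Let $W_m$ be the span of the $v_R$ such that the sum of $R$ exceeds that of $R_0$ by at least $m$. By \ref{subsec:minors}, $\n W_m=W_{m+1}$. The module $W/W_2$ has dimension two, and $x_i$ is the only off-diagonal generator that acts nontrivially on it. Its only proper nonzero submodule is $W_1/W_2$.

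If $K\not\subseteq W_2$, then $W_1\subseteq K+\n W_1$, and iterating gives $W_1\subseteq K$. This contradicts $u_{R_1}=1$. Hence $W/W_2$ is an $A$-module. It is killed by $\m^2$ and by the $x_t$ with $t\neq i$, but not by $x_i$. So $y_i$ is not in the span of the other $y_t$ in the space $Y$ of Lemma \ref{lem:U}. This means that $E_i\in U$.
\end{proof}

\subsection{Characterization of the quotients}
We keep $A$, $U$, $I$ and $\mathcal L$ as above.

\begin{lema}\label{lem:support}
$A$ is a quotient of $\Oc_I$.
\end{lema}

\begin{proof}
Let $s\notin I$, and let $P$ be the image of $P_s$ in $A$. Since $U$ kills $P$, we have $U\la P\subseteq P$. Suppose that $P\subseteq\m^d$. Then $x_s\in\m^{d+1}$ by Cor.~\ref{cor:S}, and so $P\subseteq\m^{d+1}$ by Lemma \ref{lem:filt}$(a)$. By Lemma \ref{lem:filt}$(c)$ it follows that $P=\m P$. Now $P$ is nilpotent by Prop.~\ref{prop:nil}, so $P=0$ by Lemma \ref{lem:conormal}.
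\end{proof}

\begin{lema}\label{lem:links}
Let $\{i,-j\}\in\mathcal L$. Then in $A$ we have $x_i^2=x_{-j}^2=0$, $h=h'$, and $y=\kappa y'$ for a unique $\kappa\in\kk^\times$.
\end{lema}

\begin{proof}
The Hopf ideal $P=Ax_i+Ax_{-j}$ is nilpotent by Prop.~\ref{prop:nil}. So $y,y'$ are defined, and they generate $P$ on either side. There is a unique $\kappa\neq0$ such that $U$ kills $z=y-\kappa y'$.

Apply a $g$-derivation $E\in U$ to $x_i=x_{ii}y$. This gives $E\la y=g(x_{ii})^{-1}\big(E(x_i)-E(x_{-i})y^2\big)$, and there is a similar formula for $y'$. Hence $U\la z\subseteq P^2$.

We next claim that $P^2$ lies in the ideal $\mathfrak a$ generated by $zP+Pz$. Modulo $\mathfrak a$ we have $y^2\equiv\kappa yy'\equiv\kappa y'y\equiv\kappa^2y'^{\,2}$. Consider the cases \eqref{eq:cases}. If $j=i\pm1$, the relations \eqref{eq:rel} give $yy'+y'y=0$. If $j=i$, put $v=\alpha D_{\{i,i+1\}}^{-1}x_ix_{-i}$. The relations then give $yy'=-v(1-v)^{-1}$ and $y'y=v(1+v)^{-1}$, so that $yy'+y'y=2(yy')(y'y)$. Thus $y^2\equiv0$ or $y^2\equiv\kappa^{-1}y^4$. As $y$ is nilpotent, the claim follows.

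If $z\in\m^d$, we now have $U\la z\subseteq\mathfrak a\subseteq\m^d$. Since $\Sa^2z=-z$, Cor.~\ref{cor:S} gives $z\in\m^{d+1}$. By Lemma \ref{lem:filt}$(c)$, $z\in\m z$. But $z$ is left coinvariant in $P/P^2$, so $z\in P^2$ by Lemma \ref{lem:conormal}. Then $P^2\subseteq\mathfrak a\subseteq P^3$. Hence $P^2=0$ and $z=0$. Finally, \eqref{eq:y} gives $0=\Delta z=y\ot(h-h')$, and $y\neq0$.
\end{proof}

\begin{lema}\label{lem:galois}
Let $A=A_\D$ and $B$ be as in Thm.~\ref{thm:constr}. Let $\mathfrak l$ be a left ideal of $A$ that is stable under $U\la$ and is killed by the group generated by the $g_sg_{-s}$, $\pm s\in I$. Then $\mathfrak l\subseteq AB^+$.
\end{lema}

\begin{proof}
The left ideal $AB^+$ has both properties, so we may assume that $\mathfrak l\supseteq AB^+$. The given group separates the elements of $A/(AB^++\m)=\kk[\La/\La_I]$. Hence $\mathfrak l\subseteq AB^++\m$.

Let $v\in\mathfrak l\cap\m^d$, and write its class as $\sum\xi^Mz_M$. The terms in which $z_M$ has positive degree lift to $AB^+\cap\m^d$, and we subtract these lifts. Then all $M$ have height $d$. Applying $\partial^M$ shows that $z_M$ lies in the image of $\mathfrak l$ in $A/\m$, which is the image of $AB^+$. So $v\in AB^++\m^{d+1}$. By induction, $\mathfrak l\subseteq AB^++\m^d$ for all $d$.

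If $\ell<\infty$, then $\m^d\subseteq AB^+$ for large $d$, by Lemma \ref{lem:filt}$(a)$. If $\ell=\infty$, the $\n^d$ are graded, so \eqref{eq:free} identifies $A/AB^+$ with $V$ and the image of $\m^d$ with $V\cap\n^d\Oc_I$. We conclude by Lemma \ref{lem:filt}$(b)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}$(a)$]
Injectivity is part of Thm.~\ref{thm:constr}. Let $A$ be any quotient. By Lemma \ref{lem:support}, $A=\Oc_I/J$. By Lemmata \ref{lem:U}, \ref{lem:adm}$(b)$ and \ref{lem:untwist}, $J\cap B_I=J_\Ga$ for some $\Ga$. Lemma \ref{lem:links} provides $\kappa:\mathcal L\to\kk^\times$ such that $\D=(I,\Ga,\kappa)$ is a subgroup datum and $A$ is a quotient of $A_\D$, with $U(A)=U(A_\D)$.

The kernel of $A_\D\to A$ is a Hopf ideal killed by $U(A_\D)$ and by the group generated by the $g_s$. So it lies in $A_\D B^+$ by Lemma \ref{lem:galois}. It meets $B$ trivially, so it is zero by Lemma \ref{lem:descent}$(b)$.
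\end{proof}

\subsection{Some consequences}

\begin{cor}
If $q$ is not a root of unity, the quotients of $\Oea$ are exactly the algebras $\Oc_I/(D^\nu-1:\nu\in N)$, where $I\subseteq\Sigma$ and $N$ is a subgroup of $\La_0$ with $\nu(g_s)=1$ for all $\nu\in N$ and $s\in I$.\qed
\end{cor}

Here the $g_s$ have infinite order, so a finite-dimensional quotient has $I=\emptyset$. This recovers \cite[Thm.~1$(a)$]{G}.

\begin{obs}
$(a)$ In \cite{G}, a quotient is described by the image of $\Ga$ in $L_I$, together with a finite group of characters and a homomorphism. Those ingredients cannot be chosen independently. For instance, no subgroup of $T$ is mapped isomorphically onto a group of order $\ell$ by $t\mapsto t^\ell$. Working in $G_I$ builds in the required compatibility.

$(b)$ Let $n=2$ and $\alpha\beta=1$. If $\alpha$ has even order greater than $2$, the normalization condition in Def.~\ref{def:datum} asks for stability under conjugation by $\diag(1,-1)$. If $\alpha$ has order $4$, the smallest datum with a link gives, for each $\kappa$, the quotient with $x_{11}^4=D=1$, $x_{12}^2=0$ and $x_{12}=\kappa x_{11}^2x_{21}$. This is the non-pointed non-semisimple Hopf algebra of dimension $8$ from \cite{St}. Neither the normalization condition nor the parameter $\kappa$ appears in the data of \cite{GV}; both are needed.
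\end{obs}

\section{Quantum subgroups of $GL_{\alpha,\beta}(n)$, $\alpha=\beta$}\label{sec:eq}

Now $\Oc=\Oc(GL_n)^p$. Let $\bar\La$ be the quotient of $\La$ by the radical of $\omega$, and let $T_0\subseteq T$ be the subgroup with character group $\bar\La$. For $\mu\in\bar\La$ define $t_\mu\in T_0$ by $\nu(t_\mu)=\omega(\mu,\nu)$.

The radical is a free abelian group whose monomials are central in the twisted group algebra. So $p$ is cohomologous to a cocycle $\bar p$ defined on $\bar\La$, and we identify $\Oc$ with $\Oc(GL_n)^{\bar p}$. In this section all degrees are taken in $\bar\La$, and $\res$ is the restriction to $T_0$. The bigraded Hopf ideals of $\Oc$ correspond to the closed subgroup schemes $K\supseteq T_0$. The quotients are the $\Oc_K=\Oc(K)^{\bar p}$.

\begin{definition}\label{def:triple}
A \emph{triple} $(K,N,c)$ consists of
\begin{itemize}
\item a closed subgroup scheme $K$ of $GL_n$ containing $T_0$;
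\item a subgroup $N$ of $\bar\La$;
\item a rational right action $u_\mu\cdot\gamma=\sum_\nu c_{\mu\nu}(\gamma)u_\nu$ of $K$, by automorphisms, on the algebra with basis $(u_\mu)_{\mu\in N}$ and product $u_\mu u_\nu=\bar p(\mu,\nu)^{-1}u_{\mu+\nu}$.
\end{itemize}
We require that $T_0$ act on $u_\mu$ by the character $\mu$, and that the equations $c_{\mu\nu}(\gamma)(t_\mu\gamma-\gamma t_\nu)=0$ hold on $K$.
\end{definition}

On $\kk$-points the last condition says that $\gamma$ permutes the lines $\kk u_\mu$ in the same way as it permutes the $t_\mu$ by conjugation. We attach to a triple the quotient
$$\Oc_K/(b_\mu-1:\mu\in N),\qquad b_\mu=\textstyle\sum_\nu c_{\mu\nu}.$$

\begin{lema}\label{lem:bigraded}
A two-sided ideal of $\Oc_K$ that is graded by the left degree, or by the right degree, is bigraded.
\end{lema}

\begin{proof}
Let $v=\sum_\nu v_\nu$ lie in the ideal, with $v_\nu$ of bidegree $(\mu,\nu)$. For $x$ of bidegree $(\mu',\nu')$ we have $xv\doteq v'x$, where $v'=\sum_\nu\omega(\nu,\nu')v_\nu$. The elements of right degree $\nu'$ generate the unit right ideal, because $x_{(2)}\Sa^{-1}(x_{(1)})=\eps(x)$. So $v'$ lies in the ideal for every $\nu'$. As $\omega$ is nondegenerate on $\bar\La$, so does each $v_\nu$. The other case is symmetric.
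\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}$(b)$]
Let $\pi:\Oc\to A$ be a quotient with kernel $J$.

\emph{The group $K$.} The kernels of $(\res\ot\pi)\Delta$ and $(\pi\ot\res)\Delta$ are the largest left graded and right graded subspaces of $J$. They are ideals, so by Lemma \ref{lem:bigraded} they are equal to one bigraded ideal $J^\flat$. It is stable under $\Sa$. It is killed by $(\res\ot\pi\ot\res)\Delta^{(2)}$, hence by $(\res\ot\pi\ot\pi\ot\res)\Delta^{(3)}$, so it is a coideal. Thus $\Oc/J^\flat=\Oc_K$ for some $K$. We work in $\Oc_K$ from now on. There $\pi$ is injective on each left homogeneous component.

We claim that a nonzero left graded ideal $\mathfrak a$ which is a right $A$-subcomodule is all of $\Oc_K$. By Lemma \ref{lem:bigraded}, $\mathfrak a$ is also a right $\kk\bar\La$-subcomodule. Since $(\res\ot\pi)\Delta$ is injective, $\Delta\mathfrak a\subseteq\mathfrak a\ot\Oc_K$. So $\mathfrak a$ contains some $x$ with $\eps(x)=1$, and then it contains $x_{(1)}\Sa(x_{(2)})=1$.

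\emph{The coinvariants.} The algebra $C$ of right $A$-coinvariants is a left coideal, so it is left graded. We have $\pi=\eps$ on $C$. So each nonzero component of $C$ is spanned by a unique $b_\mu$ with $\eps(b_\mu)=1$, and $b_\mu b_\nu=b_{\mu+\nu}$. In particular $\res$ is injective on $C$. Now $C$ is stable under $b\mapsto x_{(1)}b\,\Sa(x_{(2)})$, and $\kk\bar\La$ is commutative. So this action is trivial, and $C$ is central. By the claim, each $b_\mu$ is a unit. Hence the degrees occurring in $C$ form a subgroup $N$.

\emph{The ideal $J$ is generated by the $b_\mu-1$.} Otherwise $J$ contains a nonzero element whose left degrees lie in distinct cosets of $N$. Choose one whose set of left degrees is as small as possible, and write this set as $\lambda_0+\Omega$ with $0\in\Omega$. Then $|\Omega|\geq2$.

Let $\mathfrak a_\lambda$ be the space of components of degree $\lambda$ of the elements of $J$ supported in $\lambda+\Omega$. The claim applies to $\bigoplus\mathfrak a_\lambda$. So $J$ contains an element $v=1+\sum_{0\neq\mu\in\Omega}v_\mu$. By minimality, all $v_\mu$ are nonzero and $(\id\ot\pi)\Delta v=v\ot1$. Thus $\Omega\subseteq N$, a contradiction.

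\emph{The triple.} Write $\Delta b_\mu=\sum_\nu c_{\mu\nu}\ot b_\nu$. Then $(c_{\mu\nu})$ is a row-finite multiplicative matrix, $c_{\mu\nu}$ has bidegree $(\mu,\nu)$, and $b_\mu=\sum_\nu c_{\mu\nu}$. Such a matrix is the same thing as a right action of $K$ on $\bigoplus\kk u_\mu$ in which $T_0$ acts on $u_\mu$ by $\mu$. Comparing bidegrees, the identities $b_\mu b_\nu=b_{\mu+\nu}$ say that $K$ acts by algebra automorphisms. The $b_\mu$ are central if and only if the $c_{\mu\nu}$ are, that is, if and only if
$$\big(\omega(\mu,\epsilon_a)-\omega(\nu,\epsilon_b)\big)\,c_{\mu\nu}\,x_{ab}=0\qquad\text{for all }a,b.$$
This is the last condition of Def.~\ref{def:triple}. So $A$ is attached to a triple.

Conversely, a triple gives central units $b_\mu$ that span a left coideal subalgebra. The $b_\mu-1$ generate a bi-ideal $J$. It is a Hopf ideal, because $\Sa(b_\mu)-1=\sum_\nu\Sa(c_{\mu\nu})(1-b_\nu)$. For any set of representatives of $\bar\La/N$, the sum of the corresponding left homogeneous components is a complement of $J$. So $J$ contains no nonzero left homogeneous element, and the $b_\mu$ are the only left homogeneous elements congruent to $1$. Hence the construction above recovers the triple from $J$.
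\end{proof}

\section{Isomorphisms between quantum subgroups}\label{sec:iso}

We assume the hypotheses of Thm.~\ref{thm:iso} on $\kk$ and on the parameters. There are no links, so we write $\D=(I,\Ga)$. The Hopf subalgebra $B$ of $A_\D$ is $\Oc(\Ga)$, and the $\bar g_s$ are central in $G_I$.

\subsection{Rigidity of multiplicative matrices}

\begin{lema}\label{lem:sat}
Every $A_\D$ is isomorphic to the Hopf algebra of a saturated datum with the same $I$, $\alpha$ and $\beta$.
\end{lema}

\begin{proof}
If $\ell=\infty$, every datum is saturated. Otherwise the finite group generated by the $\bar g_s$ embeds in $\prod_\bl\mathbb G_m$, so each of its characters is the restriction of some $d^\nu$. Hence the character group of $\Ga$ is generated by the $d_\bl$ and finitely many characters $h_1,\dots,h_m$ that are trivial on all $\bar g_s$. By \eqref{eq:C}, the $h_k$ are central in $A_\D$.

For $GL_{n+m}$, the algebra attached to $I$ is $\Oc_I\ot\kk[x_{n+k,n+k}^{\pm1}:1\leq k\leq m]$. It maps onto $A_\D$ by $x_{n+k,n+k}\mapsto h_k$. The group of this quotient is the graph of $(h_1,\dots,h_m)$ in $G_I\times\mathbb G_m^m$, so its datum is saturated.
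\end{proof}

\begin{lema}\label{lem:inv}
We have $\Oc(\Ga)=\{x\in A_\D:E_s\la x=0\text{ for all }s\in I\}$. The group-like elements of $A_\D$ are the characters of $\Ga$.
\end{lema}

\begin{proof}
The right side is a left coideal $C\supseteq B$. By \eqref{eq:comm}, it is fixed pointwise by the operators $g_sg_{-s}\la$, $\pm s\in I$. So Lemma \ref{lem:galois} applies to $A_\D C^+$, and $C\subseteq B$ by Lemma \ref{lem:descent}$(c)$. A group-like element is fixed by $\Sa^2$, so it is killed by the $E_s$ and lies in $C$.
\end{proof}

Call a multiplicative matrix $X$ over $A_\D$ \emph{rigid} if only scalar matrices commute with all $E_s(X)$ and $g_s(X)$, $s\in I$. The submatrix on a block is rigid. So is $X_\rn$ for each run $\rn$. Indeed, the commutant of the matrix units $E_s(X_\rn)$, $s\in\rn$, is spanned by $1$ and a corner matrix unit. Conjugation by $\prod_{s\in\rn}g_s$ multiplies the latter by $q^{\pm1}$.

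\begin{lema}\label{lem:clifford}
Let $X,Y$ be multiplicative matrices over $A_\D$, with $X$ rigid. Suppose that $E_s(X)=E_s(Y)$ and $g_s(X)\doteq g_s(Y)$ for all $s\in I$. Then $Y=Xh$ for a group-like element $h$.
\end{lema}

\begin{proof}
Since $\Sa$ is bijective, the transpose ${}^tX$ is invertible. Write ${}^tY={}^tX\,Z$. Fix $s$, and put $e={}^tE_s(X)$ and $G={}^tg_s(X)$, so that ${}^tg_s(Y)=\lambda G$ for a scalar $\lambda$.

Applying $E_s\la$ gives $e\,{}^tY=e\,{}^tXZ+G\,{}^tX(E_s\la Z)$. So $E_s\la Z=0$ for all $s$, and $Z$ has entries in $\Oc(\Ga)$ by Lemma \ref{lem:inv}. Therefore $Z\ra E_s=0$, and applying $\ra E_s$ gives $Ze=eZ$. In the same way, $g_s\la Z=\lambda Z$ and $Z\ra g_s=\lambda G^{-1}ZG$. These two are equal, because $\bar g_s$ is central in $\Ga$.

By rigidity, $Z=h\cdot1$ for some $h\in A_\D$. Applying $\Delta$ and $\eps$ to $Y=Xh$ shows that $h$ is group-like.
\end{proof}

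For a saturated datum put $\widetilde A=A_{(I,\widetilde\Ga)}=\Oc_I/(D^\nu-1:\nu\in N)$. The $\mathsf U_s$ generate $\bigcap_\bl\ker d_\bl$. So $\widetilde\Ga$ is generated by the $\mathsf U_s$ and the image $\overline T_N$ of $T_N$, and its character group is $\La_0/N$. By Lemma \ref{lem:inv}, the map $\widetilde A\to A_\D$ is bijective on group-like elements. Lemma \ref{lem:clifford} now gives:

\begin{cor}\label{cor:unique}
Two rigid multiplicative matrices over $\widetilde A$ with the same image over $A_\D$ are equal.\qed
\end{cor}

\subsection{Construction of isomorphisms}
Let $\D,\D'$ be saturated, and let $\tau$ be as in Thm.~\ref{thm:iso}$(i)$. For a run $\rn$ of $I$, the set $\tau\rn$ is a run of $I'$, and $\tau$ is monotone on $\rn$. We define a multiplicative matrix $W_\rn$ over $\widetilde A'$, indexed by $[\rn]$.

If $\tau$ is increasing on $\rn$, or if $|\rn|=1$, let $W_\rn$ be $X'_{\tau\rn}$. Otherwise take the transpose of $\Sa(X'_{\tau\rn})$ and reverse the order of the indices. Then conjugate it by a diagonal matrix over $\kk$ so that $E_{\tau s}(W_\rn)=E_s(X_\rn)$ for $s\in\rn$. In both cases
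\begin{equation}\label{eq:W}
E_{\tau s}(W_\rn)=E_s(X_\rn)\qquad\text{for all }s\in I.
\end{equation}
Indeed, both sides vanish unless $s\in\rn$ or $-s\in\rn$. If $-s\in\rn$, then $E_{\tau s}$ and $E_{-\tau s}$ give multiples of opposite matrix units, and \eqref{eq:comm} forces the product of the two coefficients to be $1$.

Modulo $\m$, the matrix $W_\rn$ is diagonal, with entries $x^{\nu_a}$, $a\in[\rn]$. For $s\in\rn$ with $x_s=x_{ab}$ we have $\nu_a-\nu_b=\chi_{\tau s}$. Moreover
\begin{equation}\label{eq:nu}
\langle\nu_a,\chi_{\tau s}\rangle=\langle\epsilon_a,\chi_s\rangle\qquad\text{whenever }\pm s\in I .
\end{equation}
This is clear if $s$ or $-s$ lies in $\rn$. Otherwise both sides vanish, by maximality of runs.

The Hopf algebra $\Oc_{\{s\}}$ has the basis $y_s^mx^\mu$. The $x^\mu$ are group-like, $x^\mu y_s=\mu(g_s)y_sx^\mu$, and $\Delta y_s=x^{\chi_s}\ot y_s+y_s\ot1$. For $s\in I$, let $H_s$ be its quotient by the $x^\nu-1$, $\nu\in N$. Put $H_0=\kk[\La/N]$, $\Oc_{\{0\}}=\kk\La$ and $\tau0=0$. All the $H_s$ are quotients of $\widetilde A$.

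\begin{lema}\label{lem:lift}
Let $f:\La\to\La'/N'$ be a homomorphism satisfying the three conditions in Thm.~\ref{thm:iso}$(ii)$.
\begin{enumerate}
\item[$(a)$] There is a unique Hopf algebra map $\Psi_f:\Oc_I\to\widetilde A'$ that induces, for all $s\in I\cup\{0\}$, the map $\Oc_{\{s\}}\to H'_{\tau s}$ given by $y_s\mapsto y_{\tau s}$ and $x^\mu\mapsto x^{f(\mu)}$. It sends $X_\rn$ to $W_\rn D^{f(\epsilon_a)-\nu_a}$, for any $a\in[\rn]$.
\item[$(b)$] Suppose that $f$ induces an isomorphism $\La/N\to\La'/N'$. Then $\Psi_f$ induces an isomorphism $\widetilde A\to\widetilde A'$. Its restriction to $\Oc(\widetilde\Ga)$ comes from an isomorphism $F_f:\widetilde\Ga'\to\widetilde\Ga$ satisfying the first two conditions in Thm.~\ref{thm:iso}$(iii)$.
\end{enumerate}
\end{lema}

\begin{proof}
$(a)$ Iterated coproducts give algebra maps $\widetilde A'\to H'_{s_1}\ot\dots\ot H'_{s_m}$ for all finite sequences in $I'\cup\{0\}$. Their joint kernel is a Hopf ideal, as in the construction of Hopf images \cite{BB}. The quotient by it maps onto each $H'_s$. So its datum has the set $I'$, and its group contains $\overline T_{N'}$ and all $\mathsf U_s$. By Thm.~\ref{thm:main}, the joint kernel is zero. Thus $\widetilde A'$ is a subalgebra of the product $\Pi$ of these tensor products. This proves uniqueness.

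The given maps define in the same way an algebra map $\Psi_f:\Oc_I\to\Pi$. If a multiplicative matrix over $\Oc_I$ and one over $\widetilde A'$ have the same image over each $H'_s$, then $\Psi_f$ sends the first to the second.

The third condition on $f$ gives $f(\La_0)\subseteq\La'_0/N'$. Hence $\Psi_f(D^\nu)=D^{f(\nu)}$. By the first condition, $\eta=f(\epsilon_a)-\nu_a$ is independent of $a\in[\rn]$. By the third condition and \eqref{eq:nu}, $\eta\in\La'_0/N'$. The images of $X_\rn$ and $W_\rn D^\eta$ over $H'_{\tau s}$ have degree at most one in $y_{\tau s}$, and both have degree zero part $\diag(x^{f(\epsilon_a)})$. Such a multiplicative matrix $(w_{ab})$ has degree one part $E_{\tau s}(w_{ab})\,y_{\tau s}x^{f(\epsilon_b)}$. So the two images agree by \eqref{eq:W}, and $\Psi_f(X_\rn)=W_\rn D^\eta$.

The $D^\nu$ and the entries of the $X_\rn$ generate $\Oc_I$. Therefore $\Psi_f$ is a Hopf algebra map into $\widetilde A'$.

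$(b)$ By uniqueness, the map attached to $\tau^{-1}$ and $f^{-1}$ is an inverse. We have $E_{\tau s}\circ\Psi_f=E_s$, so $\Psi_f$ maps $\Oc(\widetilde\Ga)$ onto $\Oc(\widetilde\Ga')$ by Lemma \ref{lem:inv}. The images of $\Oc(\widetilde\Ga)$ in $H_0$ and $H_s$ are the coordinate rings of $\overline T_N$ and $\mathsf U_s\overline T_N$. In the latter, $\mathsf U_s$ is defined by the equations $x^\mu=1$, $\mu\in\La_I$. This gives the two conditions.
\end{proof}

\subsection{Characterization of isomorphisms}

\begin{proof}[Proof of Thm.~\ref{thm:iso}]
Suppose that $(\tau,f,F)$ is given. The automorphism $FF_f^{-1}$ of $\widetilde\Ga$ fixes $\overline T_N$ pointwise. If $\ell=\infty$ it is therefore trivial. Otherwise it acts on each $\mathsf U_s\simeq\mathbb G_a$ by a scalar $c_s$. If $\pm s\in I$, then $c_sc_{-s}=1$, since $\mathsf U_s$ and $\mathsf U_{-s}$ generate a copy of $SL_2$. Choose $t\in T$ with $\chi_s(t)^\ell=c_s$ for all $s\in I$. Then $FF_f^{-1}$ is conjugation by $\bar t$, because the two agree on generating subgroups.

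So in either case $\Psi_f$, composed with conjugation by a point of $T$, is an isomorphism $\widetilde A\to\widetilde A'$ that carries the ideal of $\Ga$ in $\Oc(\widetilde\Ga)$ to that of $\Ga'$. It induces $A_\D\simeq A_{\D'}$.

\smallbreak
Conversely, let $\varphi:A_\D\to A_{\D'}$ be an isomorphism.

\emph{The bijection $\tau$.} The ideal $\m$ is the commutator ideal. Indeed, in a commutative quotient the last relation in \eqref{eq:rel} gives $D=\prod x_{aa}$. The $x_{aa}$ are then units, and the row and column relations give $(\alpha-1)x_{ab}=(\beta-1)x_{ab}=0$ for $a\neq b$.

By the proof of Lemma \ref{lem:U}, $U(A_\D)$ is the space of functionals that kill $\m A_\D^+$ and the fixed space of $\Sa^2$. Inside it, the lines $\kk E_s$ are those spanned by skew derivations that are eigenvectors for $\Sa^2$. The eigenvalue records the sign of $s$, as $q\neq q^{-1}$. So there is a bijection $\tau:I\to I'$ preserving signs, with
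$$E_{\tau s}\circ\varphi=c_sE_s,\qquad g'_{\tau s}\circ\varphi=g_s .$$
The relations $g_uE_sg_u^{-1}=\chi_s(g_u)E_s$ give $\chi_{\tau s}(g'_{\tau u})=\chi_s(g_u)$. By \eqref{eq:adj}, $\tau^{\pm1}$ preserve adjacency. By \eqref{eq:comm}, they preserve opposite pairs, and $c_sc_{-s}=1$. After conjugating by a point of $T$, we may assume that all $c_s=1$. This replaces $\Ga$ by a conjugate, which does not affect the conclusion.

\emph{The map $f$.} By \eqref{eq:W}, Lemma \ref{lem:clifford} applies to $W_\rn$ and $\varphi(X_\rn)$. Hence
\begin{equation}\label{eq:form}
\varphi(X_\rn)=W_\rn\,D^{\eta_\rn}\qquad\text{for some }\eta_\rn\in\La'_0/N' .
\end{equation}
For $a\in[\rn]$ put $f(\epsilon_a)=\nu_a+\eta_\rn$. This does not depend on $\rn$. Indeed, let $\bl$ be the block of $a$. The submatrix of $W_\rn D^{\eta_\rn}$ on $\bl$ is a rigid multiplicative matrix over $\widetilde A'$ that lifts $(\varphi(x_{bc}))_{b,c\in\bl}$, and such a lift is unique by Cor.~\ref{cor:unique}. If $a$ lies in no $[\rn]$, then $x_{aa}$ is group-like, and we define $f(\epsilon_a)$ by $\varphi(x_{aa})=D^{f(\epsilon_a)}$.

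The homomorphism $f:\La\to\La'/N'$ satisfies the first condition in $(ii)$ by construction. It satisfies the second because $g'_{\tau s}\circ\varphi=g_s$, and the third by \eqref{eq:nu}.

\emph{The isomorphism $F$.} By \eqref{eq:form} and Lemma \ref{lem:lift}$(a)$, the map $\Psi_f$ lifts $\varphi$. For $\nu\in N$, the group-like element $\Psi_f(D^\nu)$ has trivial image in $A_{\D'}$, so it equals $1$. Thus $\varphi$ lifts to a map $\widetilde A\to\widetilde A'$. Likewise $\varphi^{-1}$ lifts, and the two lifts are mutually inverse by Cor.~\ref{cor:unique}. Reducing modulo $\m$, we see that $f$ induces an isomorphism $\La/N\to\La'/N'$. Finally, $F=F_f$ maps $\Ga'$ onto $\Ga$, because $\Psi_f$ lifts $\varphi$.
\end{proof}

Taking the same $q$ on both sides of Thm.~\ref{thm:iso} loses nothing. If $I\neq\emptyset$, the eigenvalues of $\Sa^2$ on $\m/\m^2$ determine $q$ up to inversion, and the flip replaces $q$ by $q^{-1}$. If $I=\emptyset$, then $A_\D$ is the group algebra of the character group of $\Ga$.

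We leave open the isomorphism problem for $\ell\leq2$ and for finite $\ell$ with $\alpha^\ell\neq1$. When $\ell=2$, the square of the antipode no longer separates positive from negative roots. When $\alpha^\ell\neq1$, the subalgebra $B$ may be noncommutative.

\begin{thebibliography}{BNY}

\bibitem[AG]{AG} N. Andruskiewitsch and G. A. Garc\'ia, \emph{Quantum subgroups of a simple quantum group at roots of one}, Compos. Math. 145 (2009).

\bibitem[AG2]{AG2} N. Andruskiewitsch and G. A. Garc\'ia, \emph{Extensions of finite quantum groups by finite groups}, Transform. Groups 14 (2009).

\bibitem[AST]{AST} M. Artin, W. Schelter and J. Tate, \emph{Quantum deformations of $GL_n$}, Comm. Pure Appl. Math. 44 (1991).

\bibitem[BB]{BB} T. Banica and J. Bichon, \emph{Hopf images and inner faithful representations}, Glasg. Math. J. 52 (2010).

\bibitem[BN]{BN} J. Bichon and S. Natale, \emph{Hopf algebra deformations of binary polyhedral groups}, Transform. Groups 16 (2011).

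\bibitem[BNY]{BNY} J. Bichon, S. Neshveyev and M. Yamashita, \emph{Graded twisting of comodule algebras and module categories}, arXiv:1604.02078.

\bibitem[BY]{BY} J. Bichon and R. Yuncken, \emph{Quantum subgroups of the compact quantum group $SU_{-1}(3)$}, arXiv:1306.6244.

\bibitem[DD]{DD} R. Dipper and S. Donkin, \emph{Quantum $GL_n$}, Proc. London Math. Soc. 63 (1991).

\bibitem[DPW]{DPW} J. Du, B. Parshall and J.-P. Wang, \emph{Two-parameter quantum linear groups and the hyperbolic invariance of $q$-Schur algebras}, J. London Math. Soc. 44 (1991).

\bibitem[G]{G} G. A. Garc\'ia, \emph{Quantum subgroups of $GL_{\alpha,\beta}(n)$}, arXiv:0903.5510.

\bibitem[GG]{GG} G. A. Garc\'ia and J. A. Guti\'errez, \emph{Quantum subgroups of simple twisted quantum groups at roots of one}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem[GV]{GV} G. A. Garc\'ia and J. Vallejos, \emph{Quantum subgroups of $SL_q(2)$ at roots of unity of arbitrary order}, arXiv:2602.12366.

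\bibitem[Ha]{Ha} T. Hayashi, \emph{Quantum groups and quantum determinants}, J. Algebra 152 (1992).

\bibitem[HL]{HL} T. J. Hodges and T. Levasseur, \emph{Primitive ideals of $\mathbf C_q[SL(n)]$}, J. Algebra 168 (1994).

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS 82, Amer. Math. Soc., 1993.

\bibitem[Mu]{Mu} E. M\"uller, \emph{Finite subgroups of the quantum general linear group}, Proc. London Math. Soc. 81 (2000).

\bibitem[P]{P} P. Podle\'s, \emph{Symmetries of quantum spaces. Subgroups and quotient spaces of quantum $SU(2)$ and $SO(3)$ groups}, Comm. Math. Phys. 170 (1995).

\bibitem[Sch]{Sch} H.-J. Schneider, \emph{Some remarks on exact sequences of quantum groups}, Comm. Algebra 21 (1993).

\bibitem[St]{St} D. \c Stefan, \emph{Hopf algebras of low dimension}, J. Algebra 211 (1999).

\bibitem[T1]{T1} M. Takeuchi, \emph{A two-parameter quantization of $GL(n)$}, Proc. Japan Acad. Ser. A 66 (1990).

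\bibitem[T2]{T2} M. Takeuchi, \emph{Some topics on $GL_q(n)$}, J. Algebra 147 (1992).

\bibitem[T3]{T3} M. Takeuchi, \emph{Relative Hopf modules---equivalences and freeness criteria}, J. Algebra 60 (1979).

\end{thebibliography}

\end{document}
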